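\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}_\alpha}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\oF}{\overline F}
\newcommand{\ve}{\varepsilon}
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf\Large Gaussian Suprema over Threshold Dependent Random Intervals:\\ the Sharp Insensitivity Condition and Exact Asymptotics\\ for Arbitrary Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Let $X$ be a centered Gaussian process whose standard deviation has a unique maximum, of order $\beta$, at $t_0>0$, and let $\TT\ge0$ be independent of $X$. D\c{e}bicki, Hashorva and Ji showed that $\pk{\sup_{t\le \TT/u^\gamma}X(t)>u}$ is asymptotic to $\pk{\sup_{t\ge0}X(t)>u}\pk{\TT\ge t_0u^\gamma}$ if $\TT$ is $x^{1-2/(\gamma(1+\beta))}$-insensitive. We prove that for $\beta\ge1$ this product formula holds if and only if $\TT$ is $x^{1-2/(\gamma\beta)}$-insensitive. For $\beta<1$ we characterize the horizons for which it holds for all such processes. For locally stationary $X$ we find the exact asymptotics for every $\TT$ and every $\gamma\ge0$. In particular, we obtain the exact ruin asymptotics of a fractional Brownian risk process under any independent continuous time change.

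\section{Introduction}

Let $\{X(t),t\ge0\}$ be a centered Gaussian process with continuous paths. Suppose that its standard deviation has a unique maximum at $t_0>0$, near which it behaves like $1-a|t-t_0|^\beta$. The asymptotics of
$$\pi_u(s):=\pk{\sup_{t\in[0,s]}X(t)>u},\qquad \pi_u:=\pk{\sup_{t\ge0}X(t)>u}$$
as $u\to\infty$, with $s>t_0$ fixed, are classical; see Piterbarg (1996). We are concerned with a horizon that is random and depends on the level:
$$P(u):=\pk{\sup_{t\in[0,\TT_u]}X(t)>u}=\E\,\pi_u(\TT_u),\qquad \TT_u:=\TT/u^\gamma,$$
where $\gamma\ge0$ and $\TT\ge0$ is independent of $X$. By self-similarity, the finite-time ruin probability of a fractional Brownian motion (fBm) run on an independent continuous clock has this form.

The problem was posed by D\c{e}bicki, Hashorva and Ji (2014), cited below as DHJ. For $\gamma>0$, their Theorem 3.1 gives the product formula
\begin{equation}\label{prod}
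P(u)\sim\pi_u\,\pk{\TT\ge t_0u^\gamma},\qquad u\to\infty,
\end{equation}
when $\TT$ is $x^{1-2/(\gamma(1+\beta))}$-insensitive. For a Weibullian tail with power $p$ this means $\gamma p<2/(1+\beta)$. For larger $p$ they obtain logarithmic asymptotics.

Random horizons have been studied for other classes of processes as well. Arendarczyk and D\c{e}bicki (2011, 2012) treat Gaussian processes that have stationary increments or are stationary, and D\c{e}bicki et al.\ (2026) treat the stationary fBm queue. For deterministic horizons that move with the level, see H\"usler and Piterbarg (2008), Bai et al.\ (2018) and Ji and Peng (2022). Proposition 2.1 of the last paper, on self-similar processes with trend, covers horizons that stay away from the most likely ruin time or lie in its central limit window. A Weibullian horizon with $2/\beta<\gamma p<2$ selects times between these two zones, so we need estimates that are uniform in the horizon.

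{\it Contribution}: a) Theorem \ref{T1} determines when \eqref{prod} holds, with no assumption on $X$ beyond those of DHJ. For $\beta\ge1$ the necessary and sufficient condition is $x^{1-2/(\gamma\beta)}$-insensitivity. For $\beta>1$ we also find all $\TT$ for which \eqref{prod} holds up to a constant factor. For $\beta<1$ the answer depends on the variance away from $t_0$, and we find all $\TT$ for which \eqref{prod} holds throughout the class.\\
b) Theorem \ref{T2} gives exact asymptotics whether or not \eqref{prod} holds. The assumptions of DHJ suffice for the whole range $\gamma p<2$. If $X$ is also locally stationary before $t_0$, then no condition on $\TT$ or $\gamma$ is needed.\\
c) For the fBm risk process, one explicit formula covers all Weibullian powers $p>0$. We also settle the case of the logarithmic asymptotics left open in Remark 3.4 of DHJ.

For Brownian motion with linear drift the condition in a) is square-root insensitivity, which is familiar from queueing theory; see Asmussen et al.\ (1999) and Jelenkovi\'c et al.\ (2004). Our proof of necessity passes to a limiting convolution relation, as is done for Mercerian theorems (Bingham et al.\ (1987), Chapter 5). The explicit formula in b) integrates an approximate first passage density, an idea used for stationary processes and curved boundaries by Cuzick (1981).

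Section 2 fixes the assumptions and notation, and Section 3 states the main results. Section 4 treats the risk model. Section 5 contains the proofs.

\section{Preliminaries}

We write $\Psi$ for the standard normal tail, with $\Psi(u/0)=0$, and $\oF(x)=\pk{\TT\ge x}$. The relation $f\asymp g$ means that $f/g$ is bounded away from $0$ and $\infty$. An unbounded $\TT$ is {\it $k$-insensitive} if $\pk{\TT>x\pm k(x)}\sim\pk{\TT>x}$ as $x\to\infty$, and {\it long-tailed} if this holds with $k\equiv1$. For $\rho>0$ we have $(x\pm x^{1-\rho})^\rho=x^\rho\pm\rho+o(1)$. Hence
\begin{equation}\label{ins}
\TT\text{ is $x^{1-\rho}$-insensitive}\iff \TT^\rho\text{ is long-tailed}.
\end{equation}
We write $\TT\in\mathcal W(p,L,\mathcal L,\delta)$ if $\oF(x)\sim\mathcal L(x)x^\delta e^{-Lx^p}$, with $p,L>0$, $\delta\in\R$ and $\mathcal L$ slowly varying.

Throughout, $X$ is centered Gaussian with a.s.\ continuous and bounded paths on $[0,\infty)$. Its correlation function is $r$. Its standard deviation $\sigma$ attains the maximal value $1$ only at $t_0>0$, and $\widehat\sigma(s)=\max_{t\le s}\sigma(t)$. We always assume the following conditions, labelled as in DHJ.

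\smallskip\noindent
{\bf A1}. $1-\sigma(t)\sim a|t-t_0|^\beta$ as $t\to t_0$, where $a,\beta>0$.\\
{\bf A2}. $1-r(s,t)\sim d|t-s|^\alpha$ as $s,t\to t_0$, where $d>0$ and $\alpha\in(0,2]$.\\
{\bf A4}. $\limsup_{t\to\infty}\sigma(t)<1$.

\smallskip\noindent
Their condition {\bf A3}, H\"older continuity of $X$ in mean square on an interval $[0,H]$ with $H>t_0$, will not be needed. A light-tailed horizon forces the exceedance to occur away from $t_0$, where {\bf A2} gives no information. For such horizons we use two further conditions, with a fixed $t_1>t_0$.

\smallskip\noindent
{\bf B1}. $\sigma>0$ on $(0,t_1]$. There are a continuous strictly increasing $\kappa:(0,t_1]\to\R$ and constants $q,N>0$ such that, for $s,t\in(0,t_1]$,
$$1-r(s,t)\ge q\min(1,|\kappa(t)-\kappa(s)|^\alpha),$$
and $1-r(s,t)\sim|\kappa(t)-\kappa(s)|^\alpha$ uniformly as $\kappa(t)-\kappa(s)\to0$. Moreover $\widehat\sigma(s)\le\widehat\sigma(t)/2$ whenever $\kappa(t)-\kappa(s)\ge N$.

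\smallskip\noindent
{\bf B2}. $\kappa$ is $C^1$ with $\kappa'>0$ and $\kappa(0+)=-\infty$. On $(0,t_0)$, $\sigma$ is $C^1$ with $\sigma'>0$, and $\sigma'(t)\sim a\beta(t_0-t)^{\beta-1}$ as $t\uparrow t_0$. The function $\eta:=\sigma'/(\sigma\kappa')$ has a finite positive limit at $0$.

\smallskip
Condition {\bf B1} is local stationarity in the clock $\kappa$. Its last requirement is void if $\kappa$ is bounded. A logarithmic clock covers processes that start like an fBm.

Let $B_\alpha$ be a two-sided fBm with variance $|t|^\alpha$, and put $W(t)=\sqrt2B_\alpha(t)-|t|^\alpha$. The Pickands constant is $\HH=\lim_{S\to\infty}S^{-1}\E\sup_{t\in[0,S]}e^{W(t)}\in(0,\infty)$. We also use the rescaled Piterbarg-type constants
$$\HH(b):=b\,\E\sup_{t\ge0}e^{W(t)-bt}\quad(b>0),\qquad \HH(0):=\HH.$$
For example, $\mathcal H_1(b)=1+b$. Finally, let $\xi$ have the distribution function $D(x)=J(x)/J(\infty)$, where
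$$J(x)=\begin{cases}
\HH d^{1/\alpha}\int_{-\infty}^xe^{-a|t|^\beta}dt,&\alpha<\beta,\\[2pt]
\E\sup_{t\le x}e^{W(d^{1/\alpha}t)-a|t|^\beta},&\alpha=\beta,\\[2pt]
\sup_{t\le x}e^{-a|t|^\beta},&\alpha>\beta.
\end{cases}$$
In this notation the classical result reads $\pi_u\sim J(\infty)u^{(2/\alpha-2/\beta)_+}\Psi(u)$.

\section{Main Results}

For $\gamma>0$ and unbounded $\TT$ put
$$\rho=\frac2{\gamma\beta},\qquad G(y)=\pk{\TT^\rho\ge y},\qquad \omega(z)=\sup_{y\in\R}\log\frac{G(y-z)}{G(y)},\qquad R(u)=\frac{P(u)}{\pi_u\oF(t_0u^\gamma)}.$$
Thus \eqref{prod} says that $R(u)\to1$.

\begin{theo}\label{T1}
Let $\gamma>0$ and let $\TT$ be unbounded.

i) If $\beta\ge1$, then \eqref{prod} holds if and only if $\TT$ is $x^{1-2/(\gamma\beta)}$-insensitive.

ii) If $\beta<1$, this insensitivity is still necessary for \eqref{prod}. It is sufficient together with
\begin{equation}\label{om}
\omega(z)=o(z^\beta),\qquad z\to\infty.
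\end{equation}
Conversely, \eqref{om} is necessary for \eqref{prod} to hold for all processes satisfying {\bf A1}--{\bf A4} with given $t_0,\alpha,\beta$.

iii) If $\beta>1$, then $R(u)=O(1)$ if and only if $G(y-1)=O(G(y))$. Moreover, $R(u)$ has a finite limit if and only if there is $\lambda\in[0,\infty)$ such that $G(y+x)/G(y)\to e^{-\lambda x}$ as $y\to\infty$, for all $x\in\R$. The limit is then $\E\exp(-\lambda\rho t_0^{\rho-1}\xi)$.
\end{theo}

\begin{cor}\label{C1}
Let $\gamma>0$ and $\TT\in\mathcal W(p,L,\mathcal L,\delta)$. Then \eqref{prod} holds if $\gamma p<2/\max(\beta,1)$ and fails if $\gamma p>2/\max(\beta,1)$. It also fails if $\beta\ge1$ and $\gamma p=2/\beta$. In this last case, if $\beta>1$, then $R(u)\to\E\exp(-Lpt_0^{p-1}\xi)$.
\end{cor}

We turn to the asymptotics beyond \eqref{prod}. For $s\in[0,t_1]$ let
$$\Pi_u(s)=\E\sup_{0\le t\le s}\Psi\Big(\frac u{\sigma(t)}\Big)e^{W((du^2)^{1/\alpha}t)}.$$
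Under {\bf B1}, let $\widetilde\Pi_u(0)=\Psi(u/\sigma(0))$ and
$$\widetilde\Pi_u(s)=\E\sup_{0<t\le s}\Psi\Big(\frac u{\sigma(t)}\Big)e^{W((u/\widehat\sigma(s))^{2/\alpha}\kappa(t))},\qquad 0<s\le t_1.$$
Both functions are extended as constants beyond $t_1$. Under {\bf B2}, set $\eta=0$ on $[t_0,t_1]$ and define
$$m_u(t)=\kappa'(t)\,v^{2/\alpha}\,\HH\big(v^{2-2/\alpha}\eta(t)\big)\,\Psi(v),\qquad\text{where }v=u/\sigma(t).$$

\begin{theo}\label{T2}
i) If $\gamma>0$ and $\log\oF(x)=o(x^{2/\gamma})$, then $P(u)\sim\E\,\Pi_u(\TT_u)$.

ii) Under {\bf B1}, $P(u)=(1+o(1))\,\E\,\widetilde\Pi_u(\TT_u)$, uniformly over all $\gamma\ge0$ and all laws of $\TT$.

iii) Assume {\bf B1} and {\bf B2}. If $\alpha\ne\beta$, then, with the same uniformity,
\begin{equation}\label{int}
P(u)=(1+o(1))\int_0^{t_1}\oF(tu^\gamma)\,m_u(t)\,dt.
\end{equation}
If $\alpha=\beta$, then \eqref{int} holds for each $\gamma>0$ and unbounded $\TT$ with $G(y+1)/G(y)\to0$.
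\end{theo}

For $\beta>1$, Corollary \ref{C1} covers the Weibullian powers with $\gamma p\le2/\beta$, and under {\bf B1}--{\bf B2} formula \eqref{int} covers all the others.

The next statement removes both extra hypotheses from Theorem 3.3 ii) of DHJ, namely the differentiability of $\widehat\sigma$ and the positivity of the minimizer.

\begin{prop}\label{Plog}
If $\log\oF(x)\sim-Lx^p$ with $L>0$ and $\gamma p=2$, then
$$\lim_{u\to\infty}\frac{\log P(u)}{u^2}=-\min_{t\in[0,t_0]}\Big(\frac1{2\sigma^2(t)}+Lt^p\Big).$$
\end{prop}

\begin{remark}\rm
a) For $\beta<1$, the validity of \eqref{prod} for a single process cannot be read off from $\TT$, $\gamma$ and the constants in {\bf A1}--{\bf A2}. Take $\oF(x)=\exp(-Lx^{2/\gamma})$, so that $\omega(z)=Lz^\beta$, and $X=\sigma Z$ with $Z$ stationary. The sufficiency proof in Section \ref{sT1} gives \eqref{prod} for small $L$. Now change $\sigma$ near $t_0/2$ so that $\sigma(t_0/2)$ is close enough to $1$. Then $P(u)\ge\Psi(u/\sigma(t_0/2))\oF(t_0u^\gamma/2)$ gives $R(u)\to\infty$.

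b) For $\gamma=0$, Lemma \ref{L3} and bounded convergence give $P(u)/\pi_u\to\pk{\TT>t_0}+D(0)\pk{\TT=t_0}$. As $D(0)=1/2$ for $\alpha<\beta$, Theorem 3.1 i) of DHJ needs this correction when $\TT$ has an atom at $t_0$.
\end{remark}

\section{Ruin of the time-changed fBm risk process}

Let $\alpha\in(0,2)$, $\theta>\alpha/2$ and $c,T>0$. Let $Y$ be a continuous non-decreasing process with $Y(0)=0$, independent of $B_\alpha$. Consider
$$\psi_T(u)=\pk{\sup_{t\in[0,T]}\big(B_\alpha(Y(t))-cY(t)^\theta\big)>u},\qquad\psi(u)=\pk{\sup_{t\ge0}\big(B_\alpha(t)-ct^\theta\big)>u},$$
and put
$$f_u(t)=\frac{(u+ct^\theta)^2}{2t^\alpha},\qquad s_0=\Big(\frac\alpha{c(2\theta-\alpha)}\Big)^{1/\theta}.$$

\begin{prop}\label{Pruin}
i) For unbounded $Y(T)$, the relation $\psi_T(u)\sim\psi(u)\pk{Y(T)\ge s_0u^{1/\theta}}$ holds if and only if $Y(T)^{\theta-\alpha/2}$ is long-tailed.

ii) Uniformly over all laws of $Y(T)$,
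$$\psi_T(u)=(1+o(1))\int_0^{2s_0u^{1/\theta}}f_u(t)^{1/\alpha}\,\HH\Big(\frac{(-tf_u'(t))_+}{f_u(t)^{1/\alpha}}\Big)\Psi\big(\sqrt{2f_u(t)}\big)\pk{Y(T)\ge t}\frac{dt}t.$$

iii) Let $Y(T)\in\mathcal W(p,L,\mathcal L,\delta)$, with any $p>0$. Let $t_u$ be the unique minimizer of $f_u(t)+Lt^p$, and put $f=f_u(t_u)$ and $\Sigma=t_u^2f_u''(t_u)+Lp(p-1)t_u^p$. Then
\begin{equation}\label{wei}
\psi_T(u)\sim\frac{f^{1/\alpha-1/2}}{\sqrt{2\Sigma}}\;\HH\Big(\frac{Lpt_u^p}{f^{1/\alpha}}\Big)\,\mathcal L(t_u)\,t_u^\delta\,\exp(-f-Lt_u^p).
\end{equation}
\end{prop}

Proposition 4.1 of DHJ gives exact Weibullian asymptotics for $p<(2\theta-\alpha)/3$. By i), their product form holds precisely for $p<(2\theta-\alpha)/2$.

As a check of \eqref{wei}, let $\alpha=\theta=1$, let $Y(T)$ be exponential with rate $L$, and put $k=\sqrt{c^2+2L}$. Then $t_u=u/k$, $f=u(k+c)^2/(2k)$ and $\Sigma=uk$. The right side of \eqref{wei} equals $e^{-(c+k)u}$, which is the known exact value of $\psi_T(u)$.

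\section{Proofs}

The letters $C$ and $q$ denote positive constants whose values may change. We use without comment the bounds
\begin{equation}\label{mills}
\Psi(w')\le\Psi(w)e^{-(w'^2-w^2)/2}\quad(w'\ge w\ge0),\qquad \Psi(w-x/w)\le\Psi(w)e^{2x_+}\quad(w\ge1),
\end{equation}
as well as Dudley's entropy bound and the Borell--TIS inequality (Adler and Taylor (2007)). The last two imply the following fact.

\smallskip\noindent
(E) Let $U$ be a continuous centered Gaussian field on a subset of a fixed bounded set in $\R$ or $\R^2$. If $U$ vanishes at some point and $\E(U(x)-U(x'))^2\le C|x-x'|^\alpha$, then for each $k$ the moment $\E e^{k\sup|U|}$ is bounded uniformly in $U$.

\smallskip
For $\phi:\R\to[0,\infty)$ and $\ell>0$ define
$$\KK_\ell(\phi)=\E\sup_{t\in\R}\phi(t)e^{W(\ell t)},\qquad\KK=\KK_1.$$
Put $\Delta_i=[i,i+1)$ and $\|\phi\|=\sum_{i\in\mathbb Z}\sup_{\Delta_i}|\phi|$. The functional $\KK_\ell$ is monotone, positively homogeneous and subadditive. In particular $|\KK_\ell(\phi)-\KK_\ell(\tilde\phi)|\le\KK_\ell(|\phi-\tilde\phi|)$.

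\begin{lem}\label{L1}
Let $\|\phi\|<\infty$.

i) $\KK_\ell(\phi)$ is invariant under translation and reflection of $\phi$, and $\KK_\ell(\phi)\le C(1+\ell)\|\phi\|$.

ii) With $\mu_i=\sup_{\Delta_i}\phi$, the variables $V_i=\sup_{\Delta_i}\phi e^W$ satisfy
\begin{equation}\label{pair}
\E\min(V_i,V_j)\le C(\mu_i+\mu_j)e^{-q|i-j|^\alpha}.
\end{equation}
Moreover $\KK(\phi)\ge q\|\phi\|$.

iii) If $\phi$ is a continuous function multiplied by the indicator of an interval, then $\KK_\ell(\phi)\to\sup\phi$ as $\ell\to0$, and $\KK_\ell(\phi)/\ell\to\HH\int\phi$ as $\ell\to\infty$.
\end{lem}

{\sc Proof.} i) Let $U$ be a continuous centered Gaussian field and $x_*$ any point. The standard change of measure with density $e^{U(x_*)-\Var U(x_*)/2}$ (cf.\ Dieker and Yakir (2014)) shows that $\E\sup\phi\,e^{U-\Var U/2}$ is unchanged if $U$ is replaced by $U-U(x_*)$. This gives translation invariance, and reflection invariance is clear. Hence $\KK_\ell(1_{\Delta_i})\le(1+\ell)\KK(1_{[0,1]})$, and the bound follows by subadditivity.

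ii) With $U(s,t)=(B_\alpha(s)+B_\alpha(t))/\sqrt2$ we have
$$\tfrac12(W(s)+W(t))=U(s,t)-\tfrac12\Var\,U(s,t)-\tfrac14|t-s|^\alpha.$$
Now \eqref{pair} follows from $\min(V_i,V_j)\le\sqrt{V_iV_j}$, the same change of measure on $\Delta_i\times\Delta_j$, and (E). Next, summable non-negative numbers satisfy
\begin{equation}\label{bonf}
0\le\sum_kx_k-\max_kx_k\le\sum_{k<l}\min(x_k,x_l).
\end{equation}
Given an integer $N$, choose a residue class modulo $N$ on which $\sum\mu_i\ge\|\phi\|/N$. Apply \eqref{bonf} to the $V_i$ in this class. As $\E V_i\ge\mu_i$, a large fixed $N$ gives $\KK(\phi)\ge\|\phi\|/(2N)$.

iii) By i) we may assume that the interval, say $I$, is bounded, and by homogeneity that $\phi\le1$. The first limit follows from $\sup\phi\le\KK_\ell(\phi)\le\KK_\ell(1_I)\sup\phi$. The second holds for indicators by the definition of $\HH$. Approximation from above by step functions then gives $\limsup\KK_\ell(\phi)/\ell\le\HH\int\phi$. Apply this to $1_I-\phi$ and use $\KK_\ell(\phi)\ge\KK_\ell(1_I)-\KK_\ell(1_I-\phi)$ to get the lower bound. \QED

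Note that $\HH(b)=b\,\KK_{1/b}(e^{-t}1_{t\ge0})$. By Lemma \ref{L1} and dominated convergence, $\HH(b)/(1+b)$ extends to a positive continuous function on $[0,\infty]$. Therefore
\begin{equation}\label{Hb}
\HH(b)\asymp1+b,\qquad\text{and}\qquad\HH(b')\sim\HH(b)\ \text{ whenever }\ 1+b'\sim1+b.
\end{equation}

The next lemma is a form of Pickands' double sum method that is uniform in the boundary. For related uniform local estimates see D\c{e}bicki et al.\ (2017), and for irregular variance functions see Hashorva et al.\ (2019).

\begin{lem}\label{L2}
For each $n$, let $Z_n$ be a continuous centered Gaussian process with unit variance and correlation $r_n$ on an interval $I_n$. Let $g_n$ be continuous on $I_n$, with $v_n:=\inf g_n\to\infty$. Suppose that the ratio
$$\frac{v_n^2(1-r_n(s,t))}{|t-s|^\alpha},\qquad s,t\in I_n,\ s\ne t,$$
is bounded below by some $q_0>0$, and tends to $1$ uniformly on $|t-s|\le N$ for every $N$. Then
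$$\pk{\exists t\in I_n:Z_n(t)>g_n(t)}\sim\KK\big(\Psi(g_n)1_{I_n}\big).$$
\end{lem}

{\sc Proof.} We drop the index $n$. The interval $I$ has length $O(v^{2/\alpha})$. By Kolmogorov's criterion, $Z$ extends continuously to its closure $\bar I$.

\underline{Pairs of cells.} Let $\Delta_i$ and $\Delta_j$ meet $I$, and let $w\in[v,v+1]$. Consider $U(s,t)=(Z(s)+Z(t))/2$ on $(\bar\Delta_i\cap\bar I)\times(\bar\Delta_j\cap\bar I)$. Its variance is at most
$$\varsigma^2:=1-\frac{q_0(|i-j|-1)_+^\alpha}{4v^2}\in[\tfrac12,1].$$
Regress $U$ on its value at a point $x_*$ of maximal variance. The regression coefficients lie in $[-1,1]$. So $\sup U\le|U(x_*)|+S$, where $S\ge0$ is the supremum of the residual field. The variable $S$ is independent of $U(x_*)$, and (E) applies to $v$ times the residual field. Hence
\begin{equation}\label{two}
\pk{\sup U>w}\le2\E\Psi\Big(\frac{w-S}\varsigma\Big)\le C\Psi\Big(\frac w\varsigma\Big)\le C\Psi(w)e^{-q|i-j|^\alpha}.
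\end{equation}

Take $i=j$ and $w=v+1$, and use Lemma \ref{L1} i). We see that the points with $g>v+1$ contribute $O(v^{2/\alpha}\Psi(v+1))=o(\Psi(v))$ to either side of the claim. Both sides are at least $\Psi(v)$, so we may restrict them to $I'=\{t\in I:g(t)\le v+1\}$. Put $\phi=\Psi(g)1_{I'}$ and $A(E)=\{\exists t\in E\cap I':Z(t)>g(t)\}$. By \eqref{two}, the indicators $V_i'$ of the events $A(\Delta_i)$ satisfy \eqref{pair}.

\underline{One block.} Fix $N$. We claim that, uniformly over non-empty $E\subset I'$ of diameter at most $N$,
\begin{equation}\label{loc}
\mathbb P(A(E))=\KK(\phi1_E)+o\big(\sup\nolimits_E\phi\big).
\end{equation}
It suffices to prove this along some subsequence of any given sequence of such sets. Translate time so that $0\in E$. Write $Z(t)=r(t)Z(0)+Z^\perp(t)$ with $r(t)=r(0,t)$, which tends to $1$ uniformly on $E$. Conditioning on $Z^\perp$ gives
$$\mathbb P(A(E))=\E\sup_E\Psi(g-\chi/g),\qquad\chi:=\frac gr\big(Z^\perp-g(1-r)\big).$$
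On $\bar I\cap[-N,N]$ the covariance of $vZ^\perp$ differs from that of $\sqrt2B_\alpha$ by $o(1)$, uniformly. Its increments have variance at most $C|t-s|^\alpha$. Extend $vZ^\perp$ to $[-N,N]$ by constants, and pass to a subsequence along which the endpoints of $\bar I\cap[-N,N]$ converge. Tightness and Skorokhod's representation then give a coupling under which $\sup_E|vZ^\perp-\sqrt2B_\alpha|\to0$ in probability. Since $g/v\to1$ uniformly on $E$, also $\sup_E|\chi-W|\to0$. Consequently
$$\sup_E\Big|\frac{\Psi(g-\chi/g)}{\Psi(g)}-e^W\Big|\to0$$
in probability. By \eqref{mills} and (E) the convergence holds in $L^1$, which proves \eqref{loc}.

\underline{Summation.} There are $N$ ways to group the cells $\Delta_i$ into blocks $E$ of $N$ consecutive cells. For each grouping, \eqref{loc} gives $\sum_E\mathbb P(A(E))=\sum_E\KK(\phi1_E)+o(\|\phi\|)$. By \eqref{bonf}, these two sums exceed $\mathbb P(A(I'))$ and $\KK(\phi)$ by at most $\sum\E\min(V_i',V_j')$ and $\sum\E\min(V_i,V_j)$, respectively, where $i,j$ run over pairs in different blocks. A given pair is separated in at most $|i-j|$ of the groupings. Averaging over the groupings and using \eqref{pair}, we get
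$$|\mathbb P(A(I'))-\KK(\phi)|\le o(\|\phi\|)+\frac CN\sum_{i,j}|i-j|e^{-q|i-j|^\alpha}(\mu_i+\mu_j)\le\Big(o(1)+\frac CN\Big)\|\phi\|.$$
Since $\KK(\phi)\ge q\|\phi\|$ and $N$ is arbitrary, the lemma follows. \QED

From now on $h=u^{-2/\beta}$ and $\ell=h(du^2)^{1/\alpha}$. Limit laws of passage times like \eqref{lim} below are known; see H\"usler and Piterbarg (2008) and Bai et al.\ (2018). We also need the uniform statements \eqref{unif} and \eqref{tail}.

\begin{lem}\label{L3}
We have $\pi_u\asymp(1+\ell)\Psi(u)$ and
\begin{gather}
\lim_{\ve\downarrow0}\limsup_{u\to\infty}\sup_{s\ge t_0-\ve}\Big|\frac{\pi_u(s)}{\Pi_u(s)}-1\Big|=0,\label{unif}\\
\pi_u(t_0+hx)/\pi_u\to D(x),\qquad x\in\R,\label{lim}\\
\pi_u(t_0-hx)\le Ce^{-qx^\beta}\pi_u,\qquad0\le x\le t_0/h,\quad u\text{ large}.\label{tail}
\end{gather}
Moreover, $D$ is continuous and positive, $\pk{|\xi|>x}\le Ce^{-qx^\beta}$ for $x\ge0$, and $\E\xi\le0$.
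\end{lem}

{\sc Proof.} Let $u_n\to\infty$, and take any intervals that shrink to $t_0$. On these intervals Lemma \ref{L2} applies to $X/\sigma$ and the boundary $u_n/\sigma$, after time is multiplied by $(du_n^2)^{1/\alpha}$. So for each $\ve_0>0$ there is $\ve_1>0$ with the following property. If the suprema in $\pi_u(s)$ and $\Pi_u(s)$ are restricted to $|t-t_0|\le\ve_1$, then the ratio is within $\ve_0$ of $1$, for all large $u$ and all $s>t_0-\ve_1$.

Let $\sigma_1=\sup_{|t-t_0|\ge\ve_1}\sigma(t)<1$. By the Borell--TIS inequality and Lemma \ref{L1} i), the omitted times contribute at most $\exp(-(1+o(1))u^2/(2\sigma_1^2))$ to either quantity. Choose $\ve<\ve_1$ with $\sigma(t_0-\ve)>\sigma_1$. For $s\ge t_0-\ve$ both quantities are at least $\Psi(u/\sigma(t_0-\ve))$, and \eqref{unif} follows.

Put $\phi_u(x)=\Psi(u/\sigma(t_0+hx))/\Psi(u)$ if $t_0+hx\in[0,t_1]$, and $\phi_u(x)=0$ otherwise. By {\bf A1}, $\phi_u\to\phi_*:=e^{-a|\cdot|^\beta}$ locally uniformly. Since $1-\sigma(t)\ge q|t-t_0|^\beta$ on $[0,t_1]$, we also have $\phi_u(x)\le e^{-q|x|^\beta}$. Thus $\|\phi_u-\phi_*\|\to0$, and for $x\in(-\infty,\infty]$
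$$\Pi_u(t_0+hx)/\Psi(u)=\KK_\ell(\phi_u1_{(-\infty,x]})=\KK_\ell(\phi_*1_{(-\infty,x]})+o(1+\ell).$$
By Lemma \ref{L1} iii) this is asymptotic to $J(x)u^{(2/\alpha-2/\beta)_+}$. This gives the order of $\pi_u$ and \eqref{lim}. For small fixed $\ve$ and $hx\le\ve$, the bound \eqref{tail} follows from \eqref{unif} and $\|\phi_u1_{(-\infty,-x]}\|\le Ce^{-qx^\beta}$. It extends to $hx\le t_0$ by monotonicity, with a smaller $q$.

Positivity and continuity of $D$ follow from its definition, by dominated convergence if $\alpha=\beta$. Also $D(x)+D(-x)\ge1$; for $\alpha=\beta$ this is subadditivity and reflection invariance of $\KK_\ell$. So $\pk{\xi>x}\le\pk{\xi<-x}\le Ce^{-qx^\beta}$ for $x\ge0$, which gives the remaining claims. \QED

\subsection{Proof of Theorem \ref{T1} and Corollary \ref{C1}}\label{sT1}

Let $\tau_u=\inf\{t\ge0:X(t)>u\}$. By Tsirelson (1975), the supremum of a bounded separable Gaussian process can have an atom only at the left endpoint of its support. Hence, for large $u$, we have $\pk{\tau_u\le s}=\pi_u(s)$ for all $s\ge0$. It follows that $P(u)=\E[\oF(u^\gamma\tau_u);\tau_u<\infty]$.

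We use $y=(t_0u^\gamma)^\rho=t_0^\rho/h$ as the parameter in place of $u$. Let $\zeta_y$ have the law of $(u^\gamma\tau_u)^\rho-y=(\tau_u^\rho-t_0^\rho)/h$ given $\tau_u<\infty$. Then
\begin{equation}\label{rep}
R(u)=\frac{\E\,G(y+\zeta_y)}{G(y)}.
\end{equation}
Since $t_0^\rho-t^\rho\le C(t_0-t)$ on $[0,t_0]$, Lemma \ref{L3} yields
\begin{equation}\label{zeta}
\zeta_y\xrightarrow{d}\zeta:=\rho t_0^{\rho-1}\xi,\qquad\pk{\zeta_y\le-z}\le Ce^{-qz^\beta}\quad(z\ge0,\ y\text{ large}).
\end{equation}

\underline{Sufficiency.} The variable $G(y+\zeta_y)/G(y)$ is at most $\exp\omega((-\zeta_y)_+)$. If $\omega(z)=o(z^\beta)$, it is therefore uniformly integrable by \eqref{zeta}. If $\TT^\rho$ is long-tailed, it tends to $1$ in probability. In view of \eqref{ins}, this proves sufficiency in ii). Long-tailedness also gives $\omega(z)\le C_\ve+\ve z$ for every $\ve>0$. So \eqref{om} is automatic for $\beta\ge1$, which proves sufficiency in i).

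If $G(y-1)=O(G(y))$, then $\omega(1)<\infty$, and subadditivity gives
\begin{equation}\label{lin}
\omega(z)\le C(1+z),\qquad z\ge0.
\end{equation}
For $\beta>1$ we again have uniform integrability, so $R$ is bounded. If in addition $G(y+x)/G(y)\to e^{-\lambda x}$, this convergence is locally uniform by monotonicity, and $R(u)\to\E e^{-\lambda\zeta}$.

\underline{A limiting convolution relation.} By \eqref{rep}, $R(u)\ge\pk{\zeta_y\le-1}G(y-1)/G(y)$, and $\pk{\zeta\le-1}>0$. Thus $\liminf R>0$. Moreover, boundedness of $R$ implies $G(y-1)=O(G(y))$, and hence \eqref{lin}.

Suppose that $R(u)\to R_*<\infty$. Take any $y_n\to\infty$ and put $g_n(x)=G(y_n+x)/G(y_n)$. These functions are non-increasing, and $|\log g_n(x)|\le C(1+|x|)$. By Helly's theorem a subsequence converges to a non-increasing right-continuous $g:\R\to(0,\infty)$ at all continuity points of $g$. Clearly $g(0)\le1\le g(0-)$. For a continuity point $x$, formula \eqref{rep} at $y_n+x$ gives $\E g_n(x+\zeta_{y_n+x})\to R_*g(x)$. As $\zeta$ has no atoms, $g_n(x+\zeta_{y_n+x})$ converges in law to $g(x+\zeta)$. By Fatou's lemma,
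\begin{equation}\label{conv}
\E g(x+\zeta)\le R_*g(x).
\end{equation}
If $\beta>1$, then equality holds, by uniform integrability. Both assertions extend to all $x$ by right-continuity and monotone convergence.

\underline{Necessity of insensitivity.} Let $R_*=1$, with any $\beta>0$. Let $S_k$ be a random walk with steps distributed as $\zeta$. The steps are non-degenerate, with finite variance and non-positive mean. By the central limit theorem, $\liminf_k\pk{x+S_k\le x'}\ge1/2$ for all $x,x'$. Iterating \eqref{conv} gives $g(x)\ge\E g(x+S_k)$. Therefore
$$g(x)-g(\infty)\ge\tfrac12\big(g(x')-g(\infty)\big)\qquad\text{for all }x,x'.$$
Letting $x\to\infty$ shows that $g$ is constant, so $g\equiv1$. The sequence $y_n$ was arbitrary, and thus $\TT^\rho$ is long-tailed.

\underline{Necessity in iii).} Now \eqref{conv} is an equality, and $g$ is continuous because its left side is. We use the theorem of Deny (1960). It states that if the support of a positive measure $\nu$ generates a dense subgroup of $\R$, then every continuous solution $g\ge0$ of $g(x)=\int g(x+z)\nu(dz)$ is a mixture of the exponentials $e^{-\lambda x}$ with $\int e^{-\lambda z}\nu(dz)=1$. The support condition holds here since $\zeta$ has no atoms.

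The function $\lambda\mapsto\E e^{-\lambda\zeta}$ is strictly convex, so it takes the value $R_*$ at most twice. A negative root cannot occur in the mixture, because $g$ is bounded on $[0,\infty)$. There is at most one root $\lambda\ge0$, because $\E\zeta\le0$. Hence $g(x)=e^{-\lambda x}$, where $\lambda$ does not depend on the sequence $y_n$. This completes iii).

\underline{Necessity of \eqref{om}.} Let $\beta<1$ and fix $a>0$. Let $Z$ be stationary with covariance $e^{-|t|^\alpha}$, and take $X=\sigma Z$ with $\sigma(t)=(1+2a|t-t_0|^\beta)^{-1/2}$. This process satisfies {\bf A1}--{\bf A4} with $d=1$. Its paths are bounded since $Z(t)=O(\sqrt{\log t})$ a.s.

For large $y$ and $0\le z\le y/2$, put $t=t_0(1-z/y)^{1/\rho}$. Then $t>h$ and $t_0-t\le C_0hz$, where $C_0$ does not depend on $a$. On $[t-h,t]$ we have $u/\sigma\le w$, where $w^2=u^2+2a(1+C_0z)^\beta$. Note that $u\le w\le C_au$. By Lemmas \ref{L2}, \ref{L1} ii) and \ref{L3},
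$$P(u)\ge G(y-z)\pk{\sup_{[0,h]}Z>w}\ge q\,G(y-z)(1+\ell)\Psi(w)\ge q_a\,G(y-z)\,\pi_u\,e^{-a(C_0z)^\beta}.$$
Let $Q=-\log G$. If \eqref{prod} holds for $X$, it follows that
$$Q(y)-Q(y-z)\le C_a+a(C_0z)^\beta,\qquad0\le z\le y/2.$$
After enlarging $C_a$, this is true for all $y\ge0$. Repeated halving of $y$ gives $Q(y)\le C_a'\log(2+y)+aC_1y^\beta$. For $z>y/2$ we use $Q(y)-Q(y-z)\le Q(2z)$. Altogether $\limsup_{z\to\infty}\omega(z)/z^\beta\le aC_2$, where $C_1$ and $C_2$ do not depend on $a$. Letting $a\downarrow0$ proves \eqref{om}. \QED

For Corollary \ref{C1}, note that $G(y)\exp(Ly^{p/\rho})$ is regularly varying and $p/\rho=\gamma p\beta/2$. So $\TT^\rho$ is long-tailed exactly when $p<\rho$. In that case Potter's bounds give $\omega(z)\le Lz^{p/\rho}+C\log(2+z)$, which implies \eqref{om} if $\gamma p<2$. If $p=\rho$ and $\beta>1$, then iii) applies with $\lambda=L$. It remains to treat $\beta<1$ and $\gamma p>2$. Fix $t\in(0,t_0)$ with $\sigma(t)>0$. The bound $P(u)\ge\Psi(u/\sigma(t))\oF(tu^\gamma)$ then gives $R(u)\to\infty$. \QED

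\subsection{Proof of Theorem \ref{T2}}

i) Both $P(u)$ and $\E\Pi_u(\TT_u)$ are at least $\Psi(u)\oF(t_0u^\gamma)=\Psi(u)e^{-o(u^2)}$. For fixed $\ve>0$, the event $\{\TT_u<t_0-\ve\}$ contributes $O(\Psi(u)e^{-qu^2})$ to each, by the Borell--TIS inequality and Lemma \ref{L1} i). On the complementary event use \eqref{unif}, and then let $\ve\downarrow0$.

ii) We show that $\pi_u(s)=(1+o(1))\widetilde\Pi_u(s)$ uniformly in $s\ge0$. There is equality at $s=0$, and $\pi_u(t_1)\sim\pi_u$. So consider any sequence of pairs $(u,s)$ with $u\to\infty$ and $s\in(0,t_1]$. Put $v=u/\widehat\sigma(s)\ge u$ and
$$I_j=\{t\in(0,s]:jN\le\kappa(s)-\kappa(t)\le(j+1)N\},\qquad j\ge0,$$
with $N$ from {\bf B1}. On $I_j$ we have $u/\sigma\ge2^jv$. By {\bf B1} and Dudley's bound, $\E\sup_{I_j}X/\sigma\le C$. The sets $I_j$ with $j\ge1$ therefore contribute at most
$$\sum_{j\ge1}\Big(e^{-(2^jv-C)^2/2}+Cv^{2/\alpha}\Psi(2^jv)\Big)=o(\Psi(v))$$
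to $\pi_u(s)$ and to $\widetilde\Pi_u(s)$, both of which are at least $\Psi(v)$. On $I_0$ the infimum of $u/\sigma$ is $v$, and Lemma \ref{L2} applies in the time variable $v^{2/\alpha}\kappa(t)$.

iii) Put $M_u(s)=\int_0^{\min(s,t_1)}m_u(t)dt$. The integral in \eqref{int} equals $\E M_u(\TT_u)$, so we compare $M_u$ with $\pi_u(\cdot)$. Both vanish at $0$, since {\bf B2} forces $\sigma(0)=0$.

\underline{Early horizons.} We first show that
\begin{equation}\label{early}
\lim_{K\to\infty}\limsup_{u\to\infty}\sup_{0<s\le t_0-Kh}\Big|\frac{M_u(s)}{\pi_u(s)}-1\Big|=0.
\end{equation}
Take any sequence of pairs $(u,s)$ with $u\to\infty$ and $(t_0-s)/h\to\infty$. In this step we regard $\sigma$ and $\eta$ as functions of $x=\kappa(t)-\kappa(t_0)<0$, so that $\eta=(\log\sigma)'$. By {\bf B2}, the function $\eta(x)/\min(1,|x|)^{\beta-1}$ extends to a positive continuous function on $[-\infty,0]$.

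Let $x$ now correspond to $s$, and for $z\ge0$ set
$$v=\frac u{\sigma(x)},\quad\Lambda=v^2\eta(x),\quad b=\Lambda v^{-2/\alpha},\quad v_z=\frac u{\sigma(x-z/\Lambda)},\quad\eta_z=\frac{\eta(x-z/\Lambda)}{\eta(x)}.$$
We have $\Lambda\min(1,|x|)\ge qu^2\min(1,|x|)^\beta\to\infty$. Hence $\eta_z\to1$ locally uniformly in $z$, and eventually
$$q(1+z)^{\min(\beta,1)-1}\le\eta_z\le C(1+z)^\beta,\qquad z\ge0.$$
It follows that
$$\Theta(z):=v^2\log(v_z/v)=\int_0^z\eta_w\,dw$$
tends to $z$ locally uniformly and is at least $qz^{\min(\beta,1)}-C$. The function $\phi(z)=1_{z\ge0}\Psi(v_z)/\Psi(v)$ is at most $e^{-\Theta(z)}$ on $[0,\infty)$, and tends there to $e^{-z}$ locally uniformly. Thus $\|\phi-e^{-z}1_{z\ge0}\|\to0$. By the proof of ii), Lemma \ref{L1} i) and \eqref{Hb},
$$\pi_u(s)\sim\Psi(v)\KK_{1/b}(\phi)=\Psi(v)\Big(\frac{\HH(b)}b+o\Big(1+\frac1b\Big)\Big)\sim\Psi(v)\frac{\HH(b)}b.$$
On the other hand, a change of variables gives
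$$M_u(s)=\Psi(v)\frac{\HH(b)}b\int_0^\infty\Big(\frac{v_z}v\Big)^{2/\alpha}\frac{\HH\big(b\eta_z(v_z/v)^{2-2/\alpha}\big)}{\HH(b)}\,\phi(z)\,dz.$$
Recall that $v_z/v=e^{\Theta(z)/v^2}$. By \eqref{Hb}, the integrand tends to $e^{-z}$ and is eventually at most $C(1+z)^\beta e^{-\Theta(z)/2}$. So the integral tends to $1$, which proves \eqref{early}.

\underline{The remaining horizons.} Return to the original time and fix $K$. Comparing {\bf A2} with {\bf B1} gives $\kappa'(t_0)=d^{1/\alpha}$. By \eqref{Hb}, for $-K\le z\le(t_1-t_0)/h$ and $z\ne0$,
\begin{equation}\label{dom}
\frac{h\,m_u(t_0+hz)}{(1+\ell)\Psi(u)}\le C(1+|z|^{\beta-1})e^{-q|z|^\beta}.
\end{equation}
The argument of $\HH(\cdot)$ in $m_u(t_0+hz)$ is asymptotic to $a\beta|z|^{\beta-1}/\ell$ for fixed $z<0$, and it is $0$ for $z>0$. So the left side of \eqref{dom} tends to $\HH e^{-a|z|^\beta}$ if $\alpha<\beta$, and to $a\beta|z|^{\beta-1}e^{-a|z|^\beta}1_{z<0}$ if $\alpha>\beta$. In both cases dominated convergence gives
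$$\frac{M_u(t_0+hx)-M_u(t_0-hK)}{\pi_u}\to D(x)-D(-K),\qquad x\in(-K,\infty].$$
Let $K\to\infty$ and use \eqref{early} and \eqref{tail}. We obtain $M_u(t_0+hx)/\pi_u\to D(x)$ for all $x\in(-\infty,\infty]$. This convergence and \eqref{lim} are uniform in $x$, since the functions are monotone and $D$ is continuous. As $D>0$, we conclude that $M_u(s)\sim\pi_u(s)$ uniformly in $s\ge t_0-Kh$, for every $K$. Together with \eqref{early}, this proves \eqref{int} for $\alpha\ne\beta$.

Let $\alpha=\beta$ and $G(y+1)/G(y)\to0$. By \eqref{early} and \eqref{dom}, $M_u(t_1)=O(\pi_u)$. So the event $\{\TT_u\ge t_0-Kh\}$ contributes $O(\pi_u\pk{\TT_u\ge t_0-Kh})$ to either side of \eqref{int}. Take $K'$ with $\rho t_0^{\rho-1}(K'-K)>1$. The assumption on $G$ gives $\pk{\TT_u\ge t_0-Kh}=o(\pk{\TT_u\ge t_0-K'h})$, while
$$P(u)\ge(D(-K')+o(1))\,\pi_u\pk{\TT_u\ge t_0-K'h}.$$
The contribution is thus $o(P(u))$ for each $K$, and \eqref{early} finishes the proof. \QED

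\subsection{Proof of Proposition \ref{Plog}}

The lower bound follows from $P(u)\ge\Psi(u/\sigma(t))\oF(tu^\gamma)$ for $t\in[0,t_0]$. For the upper bound, put $x_k=kt_0/n$ for $0\le k\le n$, and $x_{n+1}=\infty$. Then
$$P(u)\le\sum_{k=0}^n\oF(x_ku^\gamma)\pk{\sup_{[x_k,x_{k+1})}X>u}.$$
By the Borell--TIS inequality,
$$\limsup_{u\to\infty}\frac{\log P(u)}{u^2}\le-\min_{0\le k\le n}\Big(Lx_k^p+\inf_{[x_k,x_{k+1})}\frac1{2\sigma^2}\Big).$$
The term with $k=n$ equals $Lt_0^p+1/2$. Let $n\to\infty$ and use the uniform continuity of $t^p$ on $[0,t_0]$. \QED

\subsection{Proof of Proposition \ref{Pruin}}

Let $V_0=s_0^{\alpha/2}/(1+cs_0^\theta)$ and $X(t)=B_\alpha(t)/(V_0(1+ct^\theta))$. By self-similarity, $\psi_T(u)=P(w)$ and $\psi(u)=\pi_w$, where
$$w=V_0^{-1}u^{1-\alpha/(2\theta)},\qquad\gamma=\frac2{2\theta-\alpha},\qquad\TT=V_0^{-\gamma}Y(T).$$
As $\theta>\alpha/2$, the paths of $X$ are bounded and $\sigma(t)\to0$ at infinity. Furthermore,
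$$\frac{t\sigma'(t)}{\sigma(t)}=\frac\alpha2-\frac{c\theta t^\theta}{1+ct^\theta},\qquad r(t,te^x)=\cosh\frac{\alpha x}2-\frac12\Big|2\sinh\frac x2\Big|^\alpha.$$
The first function has a negative derivative and vanishes at $s_0$. The second is less than $1$ for $x\ne0$, tends to $0$ at infinity, and equals $1-(\frac12+o(1))|x|^\alpha$ as $x\to0$. So all assumptions, including {\bf B1} and {\bf B2}, hold with $t_0=s_0$, $t_1=2s_0$, $\beta=2>\alpha$ and $\kappa(t)=2^{-1/\alpha}\log t$. Since $\rho=\theta-\alpha/2$, part i) follows from Theorem \ref{T1} i). Part ii) is \eqref{int} after time is multiplied by $u^{1/\theta}$.

For iii) we apply Laplace's method in the variable $x=\log t$. The function
$$\Phi(x):=f_u(e^x)+Le^{px}=\tfrac12u^2e^{-\alpha x}+cue^{(\theta-\alpha)x}+\tfrac12c^2e^{(2\theta-\alpha)x}+Le^{px}$$
is strictly convex and tends to infinity at both ends. It has a unique minimizer $x_u=\log t_u$, and $\Sigma=\Phi''(x_u)$. The equation $\Phi'(x_u)=0$ shows that $t_u\to\infty$, that $t_u<s_0u^{1/\theta}$, and that $Lpt_u^p=-t_uf_u'(t_u)\le\alpha f$. Hence $\Sigma\asymp f\asymp u^2t_u^{-\alpha}\to\infty$.

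Put $x=x_u+z/\sqrt\Sigma$ and $e_z=\exp(C|z|/\sqrt\Sigma)$. The ratios $f_u(e^x)/f$ and $\Phi''(x)/\Sigma$ lie in $[1/e_z,e_z]$. Consequently $\Phi(x)-\Phi(x_u)\to z^2/2$ for fixed $z$, and by convexity
$$\Phi(x)-\Phi(x_u)\ge q\min(z^2,|z|\sqrt\Sigma).$$
The second derivative of $x\mapsto f_u(e^x)$ lies between $0$ and $\Phi''(x)$. Therefore
$$f^{-1/\alpha}\big|tf_u'(t)+Lpt_u^p\big|\le Cf^{1/2-1/\alpha}|z|e_z,$$
where $f^{1/2-1/\alpha}\to0$ because $\alpha<2$. By \eqref{Hb}, the factor $\HH(\cdot)$ in ii), divided by its value at $t_u$, tends to $1$ and is at most $C(1+|z|)e_z^C$.

The function $\pk{Y(T)\ge t}e^{Lt^p}$ is regularly varying, and it is bounded away from $0$ and $\infty$ on bounded sets. Divided by its value at $t_u$, it tends to $1$ and, by Potter's bounds, is at most $Ce_z^C$. Also $\Psi(\sqrt{2f_u(t)})\sim e^{-f_u(t)}/\sqrt{4\pi f_u(t)}$ uniformly in $t$.

Thus the integrand in ii), taken with respect to $dt/t$ and divided by its value at $t_u$, tends to $e^{-z^2/2}$. For large $u$ it is bounded by $C(1+|z|)e^{-|z|}$. The upper limit of integration in $z$ exceeds $\sqrt\Sigma\log2$. So the integral is asymptotic to $\sqrt{2\pi/\Sigma}$ times the value of the integrand at $t_u$, which is \eqref{wei}. \QED

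\end{document}
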